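\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\D}{\mathrm D}
\newcommand{\be}{\mathbf e}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\OFl}{OFl}

\title{Interlace polynomials and tangent cones of delta-matroids}
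\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eur, Larson, and Spink expressed the interlace polynomial of a delta-matroid as a push-pull of a $K$-class on the maximal orthogonal Grassmannian. We give a short proof of their theorem and of a torus-equivariant refinement. Each coefficient of the localization formula is read off from one limit, to which only one vertex of the base polytope contributes. We also give an independent direct proof of their Hirzebruch--Riemann--Roch-type formula.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 1$, and let $\be_1,\dots,\be_n$ be the standard basis of $\RR^n$. Write $[n]=\{1,\dots,n\}$ and $[n,\bar n]=\{1,\dots,n,\bar 1,\dots,\bar n\}$, and put $|a|=\sum_i|a_i|$ for $a\in\RR^n$. A subset $B\subset[n,\bar n]$ containing exactly one of $i,\bar i$ for each $i$ will be identified with the vertex $b=\sum_{i\in B\cap[n]}\be_i$ of the unit cube.

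\begin{defn}
A \emph{delta-matroid} $\D$ is a nonempty set $\cF\subseteq\{0,1\}^n$ whose convex hull $P(\D)$ has each edge parallel to some $\be_i$ or $\be_i\pm\be_j$. Its \emph{interlace polynomial} \cite{ABS04,BH14} is
\[
\Int_\D(v)=\sum_{s\in\{0,1\}^n}v^{d_\D(s)},\qquad\text{where } d_\D(s)=\min_{b\in\cF}|s-b|.
\]
\end{defn}

Fink and Speyer \cite{FS12} recovered the Tutte polynomial of a matroid from a $K$-class on a Grassmannian. Eur, Larson, and Spink \cite{ELS} found the counterpart for delta-matroids, which we now describe.

Let $\kk$ be an algebraically closed field, and equip $\kk^{2n+1}$ with the quadratic form $z_0^2+\sum_i z_iz_{\bar i}$. Let $X=\OGr(n;2n+1)$ be the variety of isotropic $n$-planes, and let $\cO(1)$ be the ample generator of its Picard group, a square root of the Pl\"ucker bundle. The variety of pairs consisting of an isotropic $n$-plane and a line in it has two projections
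\[
X\xleftarrow{\ \pi_n\ }\OFl(1,n;2n+1)\xrightarrow{\ \pi_1\ }\PP^{2n}.
\]
The tangent cones of $P(\D)$ determine a class $y(\D)\in K(X)$; see Definition~\ref{def:y}. Let $u\in K(\PP^{2n})$ be the class of the structure sheaf of a hyperplane.

\begin{maintheorem}[{\cite{ELS}}]\label{thm:A}
For every delta-matroid $\D$,
\[
\pi_{1*}\pi_n^*\big(y(\D)\cdot[\cO(1)]\big)=u\cdot\Int_\D(u-1)\quad\text{in }K(\PP^{2n}).
\]
\end{maintheorem}

The proof in \cite{ELS} first reduces to realizable delta-matroids. This uses the valuativity of the interlace polynomial \cite{ESS21} and the fact that Schubert delta-matroids generate the valuative group \cite{EFLS24}. It then passes to the type B permutohedral variety $X_{B_n}$, where an intersection formula from \cite{EFLS24} is combined with the following theorem.

\begin{maintheorem}[{\cite{ELS}}]\label{thm:B}
Let $\gamma$ be the anticanonical class of $X_{B_n}$. There is an injective ring homomorphism $\psi\colon K(X_{B_n})\to A^\bullet(X_{B_n})$, bijective after inverting $2$, such that for all $\xi\in K(X_{B_n})$,
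\[
\chi(\xi)=\frac1{2^n}\int_{X_{B_n}}\psi(\xi)\,(1+\gamma+\dots+\gamma^n).
\]
\end{maintheorem}

Our proof of Theorem~\ref{thm:A} uses none of these ingredients. Localization on $X$ expresses the push-pull through the Laurent polynomial
\[
\sum_{b\in\cF}H_b(x)\sum_{a\in\{0,1\}^n}v^{|a-b|}x^a,
\]
where $H_b$ is the Hilbert series of the tangent cone of $P(\D)$ at $b$. To find the coefficient of $x^s$, send $x$ to the boundary of the torus in a direction for which $x^s$ dominates the other $x^a$. Then $H_b$ tends to $1$ for one vertex $b$ nearest to $s$, and to $0$ for all other vertices. So the coefficient is $v^{d_\D(s)}$.

Extracting coefficients in a well-chosen direction is the method that Fink and Speyer used for the Tutte polynomial \cite[Theorem 5.1]{FS12}; it was extended to flag matroids in \cite{DES21}. Those papers expand Hilbert series by flipping cones, an idea of Lawrence and Varchenko \cite{Law91,Var87}. Our observation is that the method applies directly to delta-matroids, although their polytopes need not be normal. Only the leading term of the expansion is needed, and we compute it from scratch in Lemma~\ref{lem:cone}. See \cite{BKR26} for an elementary study of related sums in type A.

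Section~\ref{sec:K} treats cones and recalls $y(\D)$, and Section~\ref{sec:push} proves Theorem~\ref{thm:A}. The remaining sections are not needed for that proof. Section~\ref{sec:HRR} proves Theorem~\ref{thm:B} without delta-matroids, and Section~\ref{sec:orbit} settles one case of a question from \cite{ELS}.

\section{Tangent cones and $K$-classes}\label{sec:K}

Let $T=(\kk^*)^n$, with coordinate characters $T_1,\dots,T_n$. We set $x_i=T_i^{-1}$, so that $K_T(\mathrm{pt})=\ZZ[x_1^{\pm1},\dots,x_n^{\pm1}]$.

\subsection{Hilbert series of cones}

A formal series $f$ \emph{represents} the rational function $g/h$ if $hf=g$, where $g$ and $h\neq0$ are Laurent polynomials. Call a linear form $\ell(a)=\sum_i\ell_ia_i$ on $\RR^n$ \emph{generic} if it is injective on $\ZZ^n$. Generic forms are dense. For real $0<\eps<1$, write $\eps^\ell=(\eps^{\ell_1},\dots,\eps^{\ell_n})$.

\begin{lem}\label{lem:cone}
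Let $C\subset\RR^n$ be a pointed rational polyhedral cone, and let $R$ be the set of primitive generators of its rays. The series $\sum_{m\in C\cap\ZZ^n}x^m$ represents a rational function $H_C$ with denominator $\prod_{r\in R}(1-x^r)$. For generic $\ell$,
\[
\lim_{\eps\to0}H_C(\eps^\ell)=
\begin{cases}1&\text{if $\ell(r)>0$ for all $r\in R$,}\\0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
We may assume $C\neq\{0\}$. Choose $r_0\in R$, with $\ell(r_0)<0$ if possible. Sliding a point of $C$ as far as it can go in the direction $-r_0$ writes it uniquely as $\lambda_0r_0+p$, where $\lambda_0\geq0$ and $p$ lies on a face not containing $r_0$. Triangulate $C$ without new rays \cite[\S4.5]{Sta12}, and sort the points $p$ by the relatively open cone that contains them. This partitions $C$ into finitely many sets
\[
\{\lambda_0r_0+\dots+\lambda_kr_k:\lambda_0\geq0,\ \lambda_1,\dots,\lambda_k>0\},
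\]
with $k\geq 0$ and $r_0,\dots,r_k\in R$ linearly independent. Each lattice point of such a set is uniquely the sum of a nonnegative integer combination of the $r_j$ and one of the finitely many lattice points with $\lambda_0\in[0,1)$ and $\lambda_1,\dots,\lambda_k\in(0,1]$. Summing geometric series proves the first assertion, and writes $H_C(\eps^\ell)$ as a finite sum of products
\[
\prod_{j=0}^k\frac{\eps^{\lambda_j\ell(r_j)}}{1-\eps^{\ell(r_j)}},\qquad \lambda_0\in[0,1),\quad\lambda_1,\dots,\lambda_k\in(0,1].
\]
As $\eps\to0$, the $j$-th factor is asymptotic to $\eps^{\lambda_j\ell(r_j)}$ if $\ell(r_j)>0$, and to $-\eps^{(1-\lambda_j)|\ell(r_j)|}$ if $\ell(r_j)<0$. In particular, all factors are bounded. If $\ell(r_0)<0$, the $0$-th factor of every product tends to $0$. Otherwise $\ell$ is positive on $R$. Then the one product with $k=0$ and $\lambda_0=0$ tends to $1$, and the others tend to $0$.
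\end{proof}

\subsection{The class of a delta-matroid}

Let $T$ scale the coordinates $z_i,z_0,z_{\bar i}$ of $\kk^{2n+1}$ by $T_i,1,T_i^{-1}$. The fixed points of $X$ are the coordinate subspaces indexed by the sets $B$ above, hence by $b\in\{0,1\}^n$. The tangent weights at $b$ are the exponents $r$ of the characters $T^r$, for $r$ in
\[
\cT_b=\{b'-b: b'\in\{0,1\}^n,\ 1\leq|b'-b|\leq2\},
\]
and the invariant curves join $b$ to the points $b+r$. For $\xi\in K_T(X)$, write $\xi_b\in K_T(\mathrm{pt})$ for its restriction to $b$. We use two standard localization theorems.
\begin{itemize}
\item The map $\xi\mapsto(\xi_b)_b$ identifies $K_T(X)$ with the ring of tuples of Laurent polynomials such that $\xi_b\equiv\xi_{b+r}\pmod{1-x^r}$ for all $b$ and all $r\in\cT_b$ \cite[Corollary 5.11]{VV03}.
\item On any smooth projective $T$-variety with finitely many fixed points $b$, with tangent weights $\cT_b$, the equivariant Euler characteristic is
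\begin{equation}\label{eq:loc}
\chi^T(\xi)=\sum_b\frac{\xi_b}{\prod_{r\in\cT_b}(1-x^r)}
\end{equation}
\cite[\S4]{Nie74}. This is a Laurent polynomial whose value at $x=(1,\dots,1)$ is $\chi(\xi)$.
\end{itemize}

For $b\in\cF$, let $C_b=\RR_{\geq0}(P(\D)-b)$ and $H_b=H_{C_b}$. The rays of $C_b$ are generated by the edge vectors of $P(\D)$ at $b$, and these lie in $\cT_b$.

\begin{defn}[{\cite[\S2.1]{ELS}}]\label{def:y}
The class $y(\D)\in K_T(X)$ is given by
\[
y(\D)_b=H_b\prod_{r\in\cT_b}(1-x^r)\quad\text{for }b\in\cF,\qquad y(\D)_b=0\quad\text{for }b\notin\cF.
\]
Its image in $K(X)$ is also denoted $y(\D)$.
\end{defn}

The statement of Theorem~\ref{thm:A} presupposes that this tuple is a class. The verification is omitted in \cite{ELS}, so we include one; compare \cite[Proposition 3.2]{FS12}.

\begin{prop}\label{prop:class}
The tuple $y(\D)$ lies in $K_T(X)$.
\end{prop}

\begin{proof}
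Its entries are Laurent polynomials by Lemma~\ref{lem:cone}. Let $b'=b+r$ with $r\in\cT_b$. If $[b,b']$ is not an edge of $P(\D)$, the same lemma shows that $1-x^r$ divides both $y(\D)_b$ and $y(\D)_{b'}$.

Suppose it is an edge, and let $\rho\colon\RR^n\to\RR^n/\RR r$ be the projection. Reduction modulo $1-x^r$ is the map $x^m\mapsto x^{\rho(m)}$. Multiplying the series of $C_b$ by $1-x^r$ keeps only the first lattice point of $C_b$ on each line in the direction $r$. Exactly one point remains over each lattice point of $\rho(C_b)$, so $y(\D)_b$ reduces to
\[
\Big(\sum_{m\in\rho(C_b)\cap\rho(\ZZ^n)}x^m\Big)\prod_{r'\in\cT_b\setminus\{r\}}(1-x^{\rho(r')}).
\]
The same expression arises at $b'$. Indeed, $\rho(b)=\rho(b')$ gives $\rho(C_b)=\rho(C_{b'})$. Moreover, the reflection in $r^\perp$ carries $\cT_b\setminus\{r\}$ to $\cT_{b'}\setminus\{-r\}$ and does not change images under $\rho$.
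\end{proof}

\section{The push-pull formula}\label{sec:push}

Let $0\to\cI\to\cO_X^{\oplus2n+1}\to\cQ\to0$ be the tautological sequence on $X$. We first express the push-pull through Euler characteristics. This statement appears as \cite[Proposition 4.1]{ELS}, following \cite[Lemma 4.1]{FS12}; we obtain it from a Koszul complex.

\begin{prop}\label{prop:koszul}
For $\xi\in K(X)$, we have $\pi_{1*}\pi_n^*\xi=\sum_p\chi\big(\xi\cdot[\ext^p\cQ^\vee]\big)(u-1)^p$.
\end{prop}

\begin{proof}
Inside $X\times\PP^{2n}$, the variety $\OFl(1,n;2n+1)=\PP(\cI)$ is the zero scheme of the composite $\cO_{\PP^{2n}}(-1)\to\cO^{\oplus2n+1}\to\cQ$. Its codimension $n+1$ equals the rank of $\cQ$, so the Koszul complex resolves its structure sheaf. Since $[\cO_{\PP^{2n}}(-1)]=1-u$, the class of that sheaf is $\sum_p[\ext^p\cQ^\vee]\boxtimes(u-1)^p$. Multiply by the pullback of $\xi$ and push forward to $\PP^{2n}$.
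\end{proof}

Next we record the restrictions to the fixed points. We have
\[
[\cI]_b=\sum_{b_i=1}x_i^{-1}+\sum_{b_i=0}x_i,\qquad[\cQ^\vee]_b=1+[\cI]_b.
\]
Thus $\cO(2)=\det\cI^\vee$ restricts to $x^{2b}/(x_1\cdots x_n)$. Every line bundle on $X$ has a $T$-linearization, unique up to a character \cite{Bri18}, so we may linearize $\cO(1)$ with $[\cO(1)]_b=x^b$. Then
\begin{equation}\label{eq:fiber}
\begin{split}
\sum_p[\cO(1)]_b\,[\ext^p\cQ^\vee]_b\,v^p&=(1+v)\prod_{b_i=1}(x_i+v)\prod_{b_i=0}(1+vx_i)\\
&=(1+v)\sum_{a\in\{0,1\}^n}v^{|a-b|}x^a.
\end{split}
\end{equation}

\begin{thm}\label{thm:equiv}
For every delta-matroid $\D$,
\[
\sum_p\chi^T\big(y(\D)\cdot[\cO(1)]\cdot[\ext^p\cQ^\vee]\big)v^p=(1+v)\sum_{s\in\{0,1\}^n}v^{d_\D(s)}x^s.
\]
\end{thm}

\begin{proof}
The left side is a Laurent polynomial $F(x)$ with coefficients in $\ZZ[v]$. By \eqref{eq:loc} and \eqref{eq:fiber},
\begin{equation}\label{eq:F}
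F(x)=(1+v)\sum_{b\in\cF}H_b(x)\sum_{a\in\{0,1\}^n}v^{|a-b|}x^a.
\end{equation}
We compute the coefficient of $x^m$ for a given $m\in\ZZ^n$. Define $s\in\{0,1\}^n$ by $s_i=1$ if $m_i\geq1$ and $s_i=0$ otherwise. The linear form $\ell^0(a)=\sum_i(1-2s_i)a_i$ satisfies $\ell^0(a)-\ell^0(s)=|a-s|$ on $\{0,1\}^n$. Choose a generic $\ell$ whose coefficients are within $1/(2n)$ of those of $\ell^0$. It has two properties.
\begin{enumerate}
\item[(i)] We have $\ell(a)>\ell(s)$ for $a\in\{0,1\}^n\setminus\{s\}$, and $\ell(m)<\ell(s)$ if $m\neq s$. Both follow from the signs of the $\ell_i$.
\item[(ii)] The vertex $b^*\in\cF$ minimizing $\ell$ also minimizes the integer-valued form $\ell^0$, so $|s-b^*|=d_\D(s)$.
\end{enumerate}
Substitute $x=\eps^\ell$ in \eqref{eq:F}, divide by $\eps^{\ell(s)}$, and let $\eps\to0$. By (i), only the terms with $a=s$ survive in the inner sums. The form $\ell$ is positive on all rays of $C_b$ exactly when $b=b^*$, so by Lemma~\ref{lem:cone} only $b^*$ survives in the outer sum. By (ii),
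\[
\lim_{\eps\to0}\eps^{-\ell(s)}F(\eps^\ell)=(1+v)\,v^{d_\D(s)}.
\]
Distinct monomials of $F$ become distinct powers of $\eps$. Hence the coefficient of $x^s$ in $F$ is $(1+v)v^{d_\D(s)}$, and $F$ has no monomial with a smaller value of $\ell$. If $m\in\{0,1\}^n$, then $m=s$ and we are done. Otherwise $\ell(m)<\ell(s)$, so the coefficient of $x^m$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Set $x=(1,\dots,1)$ and $v=u-1$ in Theorem~\ref{thm:equiv}, and apply Proposition~\ref{prop:koszul} to $\xi=y(\D)\cdot[\cO(1)]$.
\end{proof}

\section{The Hirzebruch--Riemann--Roch-type formula}\label{sec:HRR}

The map $\psi$ below is the one defined in \cite{ELS}. There the formula for $\chi$ is checked on delta-matroid polytopes, using their interlace polynomials. We instead compare two localization formulas term by term, as Berget, Eur, Spink, and Tseng did in type A \cite[Theorem D]{BEST23}.

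Put $\be_{\bar i}=-\be_i$, and let $W$ be the group of signed permutations. The toric variety $Y=X_{B_n}$ has one maximal cone for each $w\in W$, generated by the vectors $\be_{w(1)}+\dots+\be_{w(k)}$ for $k\in[n]$. Write $A_T^\bullet(\mathrm{pt})=\ZZ[t_1,\dots,t_n]$ and $t_{\bar i}=-t_i$, and adopt the conventions $\be_{w(n+1)}=0$ and $t_{w(n+1)}=0$. The tangent weights at the fixed point $w$, and their first Chern classes, are
\[
\alpha_{w,i}=\be_{w(i)}-\be_{w(i+1)},\qquad \delta_{w,i}=t_{w(i)}-t_{w(i+1)}\qquad(i\in[n]).
\]
So $\gamma$ has an equivariant lift with $\gamma_w=\sum_i\delta_{w,i}=t_{w(1)}$.

We use the following standard facts about smooth projective toric varieties \cite{Ful93,Bri97,Pay06,VV03}.
\begin{itemize}
\item The rings $K(Y)=K_T(Y)/(T_i-1)_i$ and $A^\bullet(Y)=A^\bullet_T(Y)/(t_i)_i$ are free abelian of rank $|W|$. The second is generated by first Chern classes of equivariant line bundles.
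\item Suppose the invariant curve through $w$ of weight $\alpha_{w,i}$ ends at $w'$. Then $\xi_w\equiv\xi_{w'}\pmod{1-T^{-\alpha_{w,i}}}$ for $\xi\in K_T(Y)$. The ring $A_T^\bullet(Y)$ consists of all tuples $(\eta_w)$ in $\ZZ[t_1,\dots,t_n]$ with $\eta_w\equiv\eta_{w'}\pmod{\delta_{w,i}}$ for every such curve.
\item For $\eta\in A_T^\bullet(Y)$, the sum $\sum_w\eta_w/\prod_i\delta_{w,i}$ is a polynomial with constant term $\int_Y\eta$.
\end{itemize}
Working degree by degree, the assertions about tuples and integration extend to $\widehat A=\prod_kA^k_T(Y)$, with power series in place of polynomials.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Define $\kappa\colon K_T(\mathrm{pt})\to\ZZ[[t_1,\dots,t_n]]$ by $\kappa(T_i)=(1+t_i)/(1-t_i)$. Negating $t_i$ inverts this fraction, so
\begin{equation}\label{eq:cayley}
\kappa(1-T^{-\alpha_{w,i}})=1-\frac{(1-t_{w(i)})(1+t_{w(i+1)})}{(1+t_{w(i)})(1-t_{w(i+1)})}=\frac{2\,\delta_{w,i}}{(1+t_{w(i)})(1-t_{w(i+1)})}.
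\end{equation}
Hence $\xi\mapsto(\kappa(\xi_w))_w$ is a ring homomorphism $K_T(Y)\to\widehat A$. It sends $T_i-1$ to a multiple of $t_i$, so it descends to a homomorphism $\psi\colon K(Y)\to A^\bullet(Y)$.

For an equivariant line bundle $\mathcal L$, we have $\psi([\mathcal L]-1)=2c_1(\mathcal L)+(\text{higher degree})$. So, after inverting $2$, every nonzero homogeneous class is the lowest term of an element in the image, and $\psi$ is surjective by descending induction on degree. Both rings are free of the same rank. Therefore $\psi$ is bijective after inverting $2$, and injective over $\ZZ$.

Finally, the product of the denominators in \eqref{eq:cayley} over $i\in[n]$ is $\prod_j(1-t_j^2)/(1-\gamma_w)$. Applying $\kappa$ to \eqref{eq:loc} thus gives
\[
\kappa\big(\chi^T(\xi)\big)=\frac{\prod_j(1-t_j^2)}{2^n}\sum_{w\in W}\frac{\kappa(\xi_w)\,(1-\gamma_w)^{-1}}{\prod_i\delta_{w,i}}.
\]
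The constant terms of the two sides are $\chi(\xi)$ and $2^{-n}\int_Y\psi(\xi)(1-\gamma)^{-1}$.
\end{proof}

\section{Classes of orbit closures}\label{sec:orbit}

Replacing $C_b\cap\ZZ^n$ in Definition~\ref{def:y} by the semigroup generated by $\cF-b$ gives a second class $[\cO_{\overline{T\cdot\D}}]$, which is the class of a torus orbit closure when $\D$ is realizable. Theorem~\ref{thm:A} can fail for this class, and \cite[\S5]{ELS} asks whether it holds under any of three hypotheses. One of them is that $P(\D)$ be very ample with respect to the lattice $\Lambda$ generated by the differences of its vertices. This means that $\cF-b$ generates the semigroup $C_b\cap\Lambda$ for every $b\in\cF$.

\begin{prop}
If $P(\D)$ is very ample with respect to $\Lambda$, then Theorems~\ref{thm:A} and~\ref{thm:equiv} hold with $[\cO_{\overline{T\cdot\D}}]$ in place of $y(\D)$.
\end{prop}

\begin{proof}
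The primitive ray generators of each $C_b$ are edge vectors of $P(\D)$, so they lie in $\Lambda$. The proofs of Lemma~\ref{lem:cone} and Proposition~\ref{prop:class} therefore apply unchanged when ``lattice point'' means a point of $\Lambda$. Section~\ref{sec:push} uses nothing else about the functions $H_b$.
\end{proof}

\begin{eg}
Let $\cF=\{\be_1,\be_2,\be_3,\be_1+\be_2+\be_3\}$. The three edge vectors at any vertex form a basis of $\Lambda$, which has index $2$ in $\ZZ^3$. So the proposition applies, and both classes have push-pull $u\cdot\Int_\D(u-1)=4u^2$. This explains a coincidence found by computer in \cite[\S5]{ELS}.
\end{eg}

\end{document}
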